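\documentclass[11pt,fleqn]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\isk}{\textnormal{ISK}_4}
\newcommand{\iskt}{\{\textnormal{ISK}_4,\textnormal{triangle}\}}
\newcommand{\isktk}{\{\textnormal{ISK}_4,\textnormal{triangle},K_{3,3}\}}
\newcommand{\step}[2]{\begin{equation}\label{#1}\parbox{0.85\textwidth}{\emph{#2}}\end{equation}}

\title{A short proof that triangle-free graphs with no induced subdivision of $K_4$ are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c proved that a triangle-free graph with no induced subdivision of $K_4$ is complete bipartite, has a clique cutset, or has a vertex of degree at most two, and hence is 3-colorable. We give a short, self-contained proof.
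\end{abstract}

\section{Introduction}

Graphs are finite and non-null, with no loops or parallel edges. For a set $X$ of vertices of a graph $G$, we write $G|X$ for the subgraph induced by $X$, and $G\setminus X$ for the result of deleting $X$. The set of vertices outside $X$ with a neighbor in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. We call $X$ \emph{connected} if it is non-empty and $G|X$ is connected. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph.

Paths are always induced, and $P^*$ is the set of vertices of a path $P$ other than its ends. A \emph{hole} is an induced cycle with at least four vertices. We often identify a path, hole or component with its vertex set. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and is \emph{$\mathcal F$-free} if it contains no member of $\mathcal F$. Any subdivision of $K_4$ is called an $\isk$.

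The following was conjectured by Trotignon and Vu\v{s}kovi\'c \cite{tv}, who settled the case of girth at least five. Le \cite{le} obtained four colors, and the conjecture was then proved by Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c.

\begin{theorem}[\cite{six}]\label{color}
Every $\iskt$-free graph is 3-colorable.
\end{theorem}

They deduced it from a stronger result.

\begin{theorem}[\cite{six}]\label{structure}
Every $\iskt$-free graph is complete bipartite, has a clique cutset, or has a vertex of degree at most two.
\end{theorem}

The proof in \cite{six}, the only one we know of, rests on a long analysis of how paths attach to a carefully chosen wheel. This yields a star cutset. One must then follow wheel centers through contractions, and treat series-parallel graphs separately. Recent work on $\isk$-free graphs with triangles also proceeds through wheels \cite{cl,lsw}.

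Here we prove both theorems without a decomposition theorem, and without assuming any earlier result. The point is to find a statement suited to induction. Let $K$ be a connected set. An \emph{anchor} for $K$ is a set $A\subseteq V(G)\setminus N[K]$, connected or empty, such that each vertex of $N(K)$ has exactly one neighbor in $A$, except that one of them may have two.

\begin{theorem}\label{anchor}
Let $G$ be $\isktk$-free, and let $K$ be a connected set of vertices, each of degree at least three in $G$. If $K$ has an anchor, then $G|N[K]$ is a tree.
\end{theorem}

The empty set is an anchor for every component of $G$. So Theorem~\ref{anchor} implies that $\isktk$-free graphs have a vertex of degree at most two, which is the substance of Theorem~\ref{structure}.

In outline, we take a minimal counterexample, choose $s\in N(K)$ with the most neighbors in the anchor, and use induction twice. First we move $s$ into the anchor, and learn that $G|N[L]$ is a tree for each component $L$ of $K\setminus N(s)$. This excludes certain short cycles near $s$. We can therefore delete $s$ and suppress the vertices of $K$ whose degree drops to two, without creating a triangle. The second use of induction shows that $N[K]\setminus\{s\}$ induces a tree. A longest path of this tree between two neighbors of $s$ then leads to an $\isk$.

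Several ingredients have precedents. Looking for a vertex of small degree away from a prescribed root comes from \cite{tv,six}. The proof in \cite{six} also studies the components left by deleting a vertex $s$ and its neighbors, and shows that deleting a suitable $s$ destroys short cycles. Enlarging a connected set as far as possible is a classical device; see Thomassen and Toft \cite{tt}. Le \cite{le} joins the neighbors of a hole through earlier levels of a breadth-first search, much as we join them through an anchor. Suppression of vertices of degree two is used for this class in \cite{lmt}. What we add is Theorem~\ref{anchor} and its proof. The auxiliary theorems of \cite{six} on wheels and their centers are neither used nor reproved.

Section~2 has two lemmas for finding an $\isk$. Theorem~\ref{anchor} is proved in Section~3, and Theorems~\ref{structure} and~\ref{color} in Section~4.

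We close the introduction with an observation. Deleting an edge from $K_{3,3}$ leaves an $\isk$. Hence, deleting the interior of a subdivided edge if there is one, we obtain:

\begin{lemma}\label{subk33}
Every subdivision of $K_{3,3}$ contains an $\isk$ or $K_{3,3}$.
\end{lemma}

\section{Tools}

The first lemma is standard; compare the confluences of \cite{le}.

\begin{lemma}\label{four}
Let $V_1,\dots,V_4$ be disjoint connected sets in a triangle-free graph $G$, with exactly one edge between every two of them. Then $G$ contains an $\isk$.
\end{lemma}

\begin{proof}
Let $p,q,r$ be the ends in $V_1$, not necessarily distinct, of the three edges to the other sets. Take a path $P$ in $V_1$ from $p$ to $q$. If $r\notin P$, add a shortest path in $V_1$ from $r$ to a vertex $y\in N(P)$. If $y$ has several neighbors in $P$, then the first and last are non-adjacent, and we delete the vertices of $P$ between them. In every case we obtain an induced tree in $V_1$ that contains $p,q,r$ and has no other leaf. Together with the three edges, it forms a subdivision of $K_{1,3}$. Doing the same in $V_2,V_3,V_4$ gives an induced subdivision of $K_4$.
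\end{proof}

If $H$ is a hole and $D$ is disjoint from $H$, the \emph{attachments} of $D$ are the vertices of $H$ with a neighbor in $D$. The first part of the next lemma is close to the linking lemma of \cite{six} and the lemmas on appendices in \cite{tv}.

\begin{lemma}\label{attach}
Let $H$ be a hole in an $\isktk$-free graph. Let $D$ be a connected set, disjoint from $H$ and with at least three attachments, such that no vertex of $D$ has more than three neighbors in $H$. Then:
\begin{enumerate}
\item some attachment has more than one neighbor in $D$;
\item if only one attachment $t$ does, and $t$ has exactly two neighbors in $D$, then all other attachments are adjacent to $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the first statement fails, with $D$ minimal. If there are exactly three attachments, partition $H$ into three paths containing one each; these and $D$ contradict Lemma~\ref{four}. So there are at least four, and $|D|\ge2$. Choose distinct $p,q\in D$ such that $D\setminus\{p\}$ and $D\setminus\{q\}$ are connected. By minimality, each of $p,q$ is adjacent to all but at most two attachments, and no attachment is adjacent to both. Thus there are exactly four attachments: two neighbors $a,b$ of $p$, and two neighbors $c,d$ of $q$.

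Let $R$ be a path in $D$ from $p$ to $q$. If $a,b$ separate $c$ from $d$ in $H$, then $H\cup R$ induces a subdivision of $K_{3,3}$, contrary to Lemma~\ref{subk33}. Otherwise, as $c,d$ are non-adjacent, deleting from $H\cup R$ the interior of the arc of $H$ from $c$ to $d$ that avoids $a,b$ leaves an $\isk$. This gives the first statement.

For the second, let $x_1,x_2$ be the neighbors of $t$ in $D$, and let $D_i$ be the component of $D\setminus\{x_{3-i}\}$ containing $x_i$. Then $D=D_1\cup D_2$, and by the first statement each $D_i$ has at most one attachment besides $t$. So the attachments of $D$ are $t,u_1,u_2$, where $u_i$ has a neighbor in $D_i$ and none in $D_{3-i}$. A path in $D$ between the neighbors of $u_1$ and $u_2$ must therefore contain $x_1$ and $x_2$. With the arc of $H$ from $u_1$ to $u_2$ that avoids $t$, it forms a hole $C$.

Suppose that $t$ is non-adjacent to $u_1$, say. Take the arc of $H$ from $t$ to $u_2$ that avoids $u_1$, and remove $u_2$. The resulting connected set has exactly three attachments in $C$, namely $x_1,x_2,u_2$, and each has one neighbor in it. This contradicts the first statement.
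\end{proof}

\section{Anchors}

This section is devoted to the proof of Theorem~\ref{anchor}.

\begin{proof}[Proof of Theorem~\ref{anchor}]
Among all counterexamples $(G,K)$, choose one with $|K|$ minimum and, subject to that, with $|N(K)|$ minimum. Put $S=N(K)$, and let $A$ be an anchor for $K$. Since $G$ is triangle-free, $|K|\ge2$.

\step{nonempty}{$S\ne\emptyset$.}

Otherwise, let $r\in K$ and let $L$ be a component of $K\setminus\{r\}$, so $N(L)=\{r\}$. Add a new vertex adjacent only to $r$. The graph remains $\isktk$-free, and the new vertex forms an anchor for $L$. By minimality, $G|N[L]$ is a tree. But it has at least two vertices, and only $r$ can be a leaf. This establishes~\eqref{nonempty}.

\medskip

Choose $s\in S$ with as many neighbors in $A$ as possible. Every vertex of $S\setminus\{s\}$ has a unique neighbor in $A$; we say that it \emph{sees} a subset of $A$ if this neighbor lies in that subset.

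If $s$ has one neighbor in $A$, put $A_1=A_2=A$. If it has two, say $x_1,x_2$, let $A_i$ be the component of $A\setminus\{x_{3-i}\}$ containing $x_i$. Either way, $A=A_1\cup A_2$, and each $A_i$ is connected and contains exactly one neighbor of $s$. Put $B_i=A\setminus A_{3-i}$. Call two vertices of $S\setminus\{s\}$ \emph{opposite} if one sees $B_1$ and the other sees $B_2$. We record three immediate facts.
\begin{itemize}
\item If two vertices of $S\setminus\{s\}$ are not opposite, then both see $A_1$ or both see $A_2$.
\item No three vertices are pairwise opposite.
\item If some two vertices are opposite, then $x_1,x_2$ exist and are non-adjacent. Moreover, $B_i$ is connected, and $x_i$ is its only vertex with a neighbor in $A\setminus B_i$. In particular, every path in $A$ from $B_1$ to $B_2$ contains $x_1$ and $x_2$.
\end{itemize}

\step{pieces}{For every component $L$ of $K\setminus N(s)$, the graph $G|N[L]$ is a tree.}

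Since $|L|<|K|$, it is enough to find an anchor for $L$. Each vertex of $N(L)$ lies either in $S\setminus\{s\}$ or in $K\cap N(s)$, and in the latter case it has no neighbor in $A$. Let $W=N(L)\cap S\cap N(s)$. If $|W|\le1$, then $A\cup\{s\}$ is an anchor for $L$. So assume $|W|\ge2$.

Let $t,t'\in W$ be distinct. A path between them with interior in $L$ forms a hole with $s$. If $t,t'$ both see $A_i$, then $A_i$ has exactly three attachments $s,t,t'$, each with one neighbor in $A_i$, contrary to Lemma~\ref{attach}. So $t,t'$ are opposite. It follows that $W=\{t_1,t_2\}$, where $t_i$ sees $B_i$.

Suppose that some $u\in (N(L)\cap S)\setminus W$ sees $B_2$. Take a path in $A$ between the neighbors of $t_1$ and $u$, and a path from $t_1$ to $u$ in $L\cup\{t_1,u\}$, possibly a single edge. Together they form a hole in which $s$ has exactly three neighbors, $t_1,x_1,x_2$. This gives an $\isk$. Hence every vertex of $N(L)\cap S$ except $t_2$ sees $A_1$. Now $A_1\cup\{s\}$ is an anchor for $L$, since only $t_1$ has two neighbors in it. This establishes~\eqref{pieces}.

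\medskip

Let $Z$ be the set of vertices of $K\cap N(s)$ that have degree exactly three in $G$. No two of them are adjacent. Since $K$ is connected and $|K|\ge2$, each has a neighbor in $K\setminus Z$.

\step{cycles}{Every cycle of $G\setminus\{s\}$ has at least four vertices outside $Z$.}

Let $H$ be a shortest cycle for which this fails. Then $H$ is a hole of length at most six, so no vertex has more than three neighbors in $H$. There is a vertex $z\in H\cap Z$. Both neighbors of $z$ other than $s$ lie in $H$, so $H$ meets $K\setminus Z$. It follows that $H\subseteq N[K]$, since otherwise $H$ would also contain two vertices of $S$ and a vertex outside $N[K]$.

Let $A'=A\cup\{s\}$, and let $X=H\cap(S\cup N(s))$ be its set of attachments; thus $z\in X$. Vertices of $S\cap N(s)$ have two neighbors in $A'$, and all other attachments have one. If $H$ contains a vertex $t\in S\cap N(s)$, then $t$ and its two neighbors in $H$ are outside $Z$, and so $z$ is the only other vertex of $H$. Therefore at most one attachment has two neighbors in $A'$, and such an attachment is different from and non-adjacent to $z$. Lemma~\ref{attach} gives $|X|\le2$.

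By \eqref{pieces}, there is no component $L$ of $K\setminus N(s)$ with $H\subseteq N[L]$. Consequently $X$ consists of two non-adjacent vertices, and the two components $P,P'$ of $H\setminus X$ lie in different components $L,L'$ of $K\setminus N(s)$.

Choose $v\in P$. Every vertex of $L$ has degree at least three in the tree $G|N[L]$. So we can leave $v$ by an edge not in $H$ and follow this tree until we first reach a vertex $c\in N(L)$. Let $R$ be the path traversed, with $v$ removed. Since $P\cup X$ is a path of the same tree, it is disjoint from $R$, and the only edge between the two is the one by which we left $v$. Also $R$ is disjoint from $P'$, and only $c$ can have neighbors in $P'$.

As $c$ has a neighbor in $A'$, the set $A'\cup R$ is connected. Its attachments include $X\cup\{v\}$. The vertices of $X$ have no neighbor in $R$, and each vertex of $H\setminus X$ has at most one neighbor in $A'\cup R$. This contradicts Lemma~\ref{attach}, and establishes~\eqref{cycles}.

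\step{tree}{$T=G|(N[K]\setminus\{s\})$ is a tree, and its set of leaves is $S\setminus\{s\}$.}

Obtain $G'$ from $G\setminus\{s\}$ by replacing each vertex of $Z$ with an edge between its two remaining neighbors. By \eqref{cycles}, $G'$ has no parallel edges and no triangle. Every induced subgraph of $G'$ has a subdivision that is induced in $G$. So $G'$ is $\isktk$-free, by Lemma~\ref{subk33}.

In $G'$, the set $K'=K\setminus Z$ is connected, and its vertices have degree at least three. Every new edge has an end in $K'$, the neighborhood of $K'$ is $S\setminus\{s\}$, and $A$ is an anchor for $K'$. By the choice of $(G,K)$, the set $K'\cup(S\setminus\{s\})$ induces a tree in $G'$. The graph $T$ is a subdivision of it, and so is a tree.

Vertices of $K$ have degree at least two in $T$. A vertex of $S\setminus\{s\}$ with two neighbors in $T$ would lie on a cycle, because $K$ is connected and every vertex of $S$ has a neighbor in $K$. This establishes~\eqref{tree}.

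\medskip

Since $G|N[K]$ is not a tree, $s$ has at least two neighbors in $T$. Let $P$ be a longest path of $T$ whose ends $a,a'$ are both adjacent to $s$. Let $v,v'$ be the neighbors of $a,a'$ in $P$, respectively; possibly $v=v'$. These are interior vertices of $P$, so they belong to $K$. They are non-adjacent to $s$, so they have degree at least three in $T$. Choose neighbors $b$ of $v$ and $b'$ of $v'$ in $T\setminus P$, with $b=b'$ if $v=v'$.

For $e\in\{a,b,a',b'\}$, let $R_e$ be a path of $T\setminus P^*$ from $e$ to a leaf $\ell(e)$ of $T$; it consists of $e$ alone if $e$ is a leaf. By the maximality of $P$, no vertex of $R_e\setminus\{e\}$ is adjacent to $s$.

\step{forks}{Both $b$ and $b'$ are adjacent to $s$.}

Suppose that $b$ is not. Let $Q$ be the subpath of $P$ from $a$ to the next neighbor of $s$. Consider the hole $Q\cup\{s\}$ and the connected set $D=A\cup(R_a\setminus\{a\})\cup R_b$. The attachments of $D$ are $s,a,v$, together with the other end of $Q$ if it lies in $S$. The vertex $s$ has at most two neighbors in $D$, and the other attachments have one each. No vertex of $D$ is adjacent to both $s$ and $v$, so none has four neighbors in the hole. As $v$ is non-adjacent to $s$, this contradicts Lemma~\ref{attach}. By symmetry, \eqref{forks} follows.

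\step{opposite}{If distinct $e,f\in\{a,b,a',b'\}$ have a common neighbor $y\in\{v,v'\}$, then $\ell(e)$ and $\ell(f)$ are opposite.}

By \eqref{forks}, $\{s,e,y,f\}$ induces a hole. Suppose that $\ell(e)$ and $\ell(f)$ both see $A_i$. Then $A_i\cup(R_e\setminus\{e\})\cup(R_f\setminus\{f\})$ is connected and has exactly three attachments $s,e,f$, each with one neighbor in it. This contradicts Lemma~\ref{attach}, and establishes~\eqref{opposite}.

\medskip

If $v=v'$, then \eqref{opposite} makes $\ell(a),\ell(a'),\ell(b)$ pairwise opposite, which is impossible. So $v\ne v'$. By \eqref{opposite}, $x_1$ and $x_2$ exist. Let $M$ be a path in $A$ between them; then $M^*$ is disjoint from $B_1\cup B_2$. Define four disjoint connected sets:
\[
\begin{aligned}
V_1&=R_a\cup\{v\}\cup R_b, &\qquad V_3&=B_1,\\
V_2&=R_{a'}\cup(P^*\setminus\{v\})\cup R_{b'}, & V_4&=B_2\cup M^*.
\end{aligned}
\]
There is exactly one edge between $V_1$ and $V_2$, since $T$ is a tree. The only edge between $V_3$ and $V_4$ is the edge of $M$ at $x_1$. Each of $V_1,V_2$ contains exactly two vertices of $S$, and these are opposite by \eqref{opposite}. So each of $V_1,V_2$ sends exactly one edge to $V_3$ and exactly one to $V_4$. By Lemma~\ref{four}, $G$ contains an $\isk$. This contradiction proves Theorem~\ref{anchor}.
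\end{proof}

The exceptional vertex in the definition of an anchor cannot be allowed a third neighbor. Take three internally disjoint paths $v-a_i-w_i-y_i-r$, for $i=1,2,3$, and add a vertex $s$ adjacent to every $a_i$ and every $y_i$. This graph is triangle-free. Every cycle avoiding $s$ has four neighbors of $s$, so no induced $\isk$ or $K_{3,3}$ contains $s$, and clearly none avoids it. The sets $K=\{v,a_1,a_2,a_3\}$ and $A=\{r,y_1,y_2,y_3\}$ satisfy the hypotheses of Theorem~\ref{anchor}, except that $s$ has three neighbors in $A$. Yet $G|N[K]$ has a cycle.

\section{Main Result}

Graphs containing $K_{3,3}$ are handled by the triangle-free case of \cite[Lemma~3.3]{lmt}, due to L\'ev\^eque, Maffray and Trotignon. We include a proof to keep the paper self-contained.

\begin{lemma}[\cite{lmt}]\label{k33}
An $\iskt$-free graph $G$ that contains $K_{3,3}$ is complete bipartite or has a clique cutset.
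\end{lemma}

\begin{proof}
Choose stable sets $X,Y$, complete to each other and of size at least three, with $X\cup Y$ maximal. We may assume that $G\setminus(X\cup Y)$ has a component $D$. If $N(D)$ is a clique, it is a clique cutset. Otherwise, take a shortest path $P$ in $D$ such that $N(P)$ contains two vertices of $X$ or two of $Y$; say it contains $x_1,x_2\in X$.

If $P$ is a single vertex, then it has no neighbor in $Y$, and by maximality it has a non-neighbor in $X$. If $P$ is longer, then by its minimality the only edges between $P$ and $X$ join one end to $x_1$ and the other to $x_2$. In that case the ends have no neighbor in $Y$, so minimality also shows that at most one vertex of $Y$ has a neighbor in $P$. Either way, there are $x_3\in X$ and distinct $y_1,y_2\in Y$ with no neighbor in $P$. Then $P\cup\{x_1,x_2,x_3,y_1,y_2\}$ induces an $\isk$, a contradiction.
\end{proof}

The two theorems of the introduction now follow.

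\begin{proof}[Proof of Theorem~\ref{structure}]
Let $G$ be $\iskt$-free. By Lemma~\ref{k33}, we may assume that $G$ does not contain $K_{3,3}$. Suppose that every vertex has degree at least three, and let $K$ be a component of $G$. The empty set is an anchor for $K$, so $G|K$ is a tree by Theorem~\ref{anchor}. But every tree has a vertex of degree at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{color}]
Let $G$ be a counterexample with the fewest vertices. It is not bipartite. It has no vertex of degree at most two, since a 3-coloring of the other vertices would extend to that vertex. It has no clique cutset, since 3-colorings of the two sides, each taken with the clique, could be permuted to agree on the clique. This contradicts Theorem~\ref{structure}.
\end{proof}

\end{document}
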